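\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\sU{{\mathscr U}}
\def\cU{{\mathcal U}}
\def\bk{{\bf k}}
\def\bs{{\bf s}}
\def\bx{{\bf x}}
\def\bzero{{\bf 0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the local-global theorem]
{A short proof of the local-global theorem for $p$-adic supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and consider $r$ hyperplanes of $\Z_p^n$ which are distinct modulo $p$. For $p>\binom{r+1}{2}$, Pan, Tauraso and Wang showed that a congruence modulo $p^r$ between functions with suitable Taylor expansions extends from these hyperplanes to all of $\Z_p^n$. They conjectured that $p>r$ is enough. We give a short proof of their theorem by counting the linear factors of one polynomial over $\F_p$. The proof works for every $p\geq r$, so it also confirms the conjecture. The range $p\geq r$ is best possible.
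\end{abstract}
\maketitle

\section{Introduction}

Many evaluations of hypergeometric series have arithmetic counterparts, in the form of congruences modulo prime powers for the truncated series
$$
{}_{m+1}F_m\bigg[\begin{matrix}\alpha_0&\alpha_1&\cdots&\alpha_m\\ &\beta_1&\cdots&\beta_m\end{matrix}\bigg|\,z\bigg]_{N}:=\sum_{k=0}^{N}\frac{(\alpha_0)_k\cdots(\alpha_m)_k}{(\beta_1)_k\cdots(\beta_m)_k}\cdot\frac{z^k}{k!},
$$
where $(\alpha)_k:=\prod_{j=0}^{k-1}(\alpha+j)$. Much of the work on these supercongruences starts from conjectures of van Hamme \cite{vanHamme97} and Rodriguez-Villegas \cite{RV03}. Long and Ramakrishna \cite{LoRa16} proved several of them by combining classical identities with Taylor expansions of the $p$-adic Gamma function, and Mao and Pan \cite{MP17} obtained a large family modulo $p^2$ by differentiating identities with respect to a parameter.

To reach higher powers of $p$ without computing higher derivatives, Pan, Tauraso and Wang \cite{PTW} established a local-global theorem. It reduces a congruence with several parameters to a few hyperplanes in the parameter space, on which the series typically terminates and can be summed. In this way they obtained $p$-adic analogues of formulas of Dixon, Watson, Pfaff--Saalsch\"utz and Dougall. Further applications were given by Wang and Sun \cite{WS19}. The aim of this note is a simpler proof of the local-global theorem.

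We first recall the terminology of \cite{PTW}. Let $p$ be a prime, let $\Z_p$ be the ring of $p$-adic integers, and let $\tau_p:\Z_p\to\F_p$ be reduction modulo $p$. We apply $\tau_p$ to points coordinatewise and to polynomials coefficientwise. Degree always means total degree. For a tuple $\bk=(k_1,\ldots,k_n)$ of nonnegative integers and $\bx=(x_1,\ldots,x_n)$, write
$$
|\bk|:=k_1+\cdots+k_n,\qquad \bk!:=k_1!\cdots k_n!,\qquad \bx^{\bk}:=x_1^{k_1}\cdots x_n^{k_n}.
$$
Let $0\leq d\leq p-1$. A function $\Psi:\Z_p^n\to\Z_p$ has a {\it strong Taylor expansion} of order $d$ at the origin if there are $A_{\bk}\in\Z_p$, with $A_{\bzero}=\Psi(\bzero)$, such that
\begin{equation}\label{taylor}
\Psi(p\bs)\equiv\sum_{|\bk|\leq d}\frac{A_{\bk}}{\bk!}\,p^{|\bk|}\bs^{\bk}\pmod{p^{d+1}}\qquad\text{for all }\bs\in\Z_p^n.
\end{equation}

A {\it hyperplane} of $\F_p^n$ is the zero set $\sU_\ell$ of a polynomial $\ell\in\F_p[\bx]$ of degree $1$. A {\it hyperplane} of $\Z_p^n$ is the zero set $\cU_L$ of a polynomial
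$$
L=a_1x_1+\cdots+a_nx_n+b\in\Z_p[\bx]
$$
in which some $a_j$ is a unit. Every zero of $\tau_pL$ lifts to a zero of $L$: lift the coordinates other than $x_j$ arbitrarily, and solve $L=0$ for $x_j$. Hence $\tau_p(\cU_L)=\sU_{\tau_pL}$ is a hyperplane of $\F_p^n$. The hyperplanes $\cU_{L_1},\ldots,\cU_{L_r}$ form an {\it admissible} family if $\tau_p(\cU_{L_1}),\ldots,\tau_p(\cU_{L_r})$ are pairwise distinct.

We shall prove the local-global theorem in the following form.

\begin{theorem}\label{main}
Let $n,r\geq 1$, let $p\geq r$ be a prime, and let $\cU_{L_1},\ldots,\cU_{L_r}$ be an admissible family of hyperplanes of $\Z_p^n$. Let $\Psi$ have a strong Taylor expansion of order $r-1$ at the origin, with coefficients $A_{\bk}$. If
\begin{equation}\label{cong}
\Psi(p\bs)\equiv0\pmod{p^r}
\end{equation}
for all $\bs\in\cU_{L_1}\cup\cdots\cup\cU_{L_r}$, then \eqref{cong} holds for all $\bs\in\Z_p^n$. Moreover,
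\begin{equation}\label{coeff}
A_{\bk}\equiv0\pmod{p^{r-|\bk|}}\qquad\text{whenever }|\bk|\leq r-1.
\end{equation}
\end{theorem}

The original statement \cite[Theorem 1.1]{PTW} assumes that $p>\binom{r+1}{2}$ and that $\Psi$ has a strong Taylor expansion of order $r$. It is a special case of Theorem \ref{main}. Indeed, these assumptions give $p>r$, so the terms with $|\bk|=r$ in \eqref{taylor} are divisible by $p^r$, and deleting them leaves an expansion of order $r-1$. For the same reason, Theorem \ref{main} confirms the conjecture in \cite[Section 1]{PTW} that $p>r$ suffices. The congruences \eqref{coeff} contain \cite[Lemma 10.1]{PTW}, which is used there to treat sums involving harmonic numbers.

The only earlier proof known to us is that of \cite[Sections 2 and 3]{PTW}, which has three stages. The case $n=1$ is settled by a Vandermonde determinant. Next, the Schwartz--Zippel lemma, applied to an auxiliary polynomial of degree $\binom{r+1}{2}$, gives a line through a prescribed point which meets the hyperplanes in $r$ points distinct modulo $p$. This is the source of the bound on $p$. Finally, the points lying on two of the hyperplanes modulo $p$ need a separate argument with a second line.

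Our proof uses none of these stages. If the Taylor polynomial of $\Psi(p\bx)$ is not zero modulo $p^r$, we divide it by the largest possible power of $p$ and reduce it modulo $p$. The result is a nonzero polynomial of degree less than $r$ with $r$ distinct linear factors, which is absurd.

Both ingredients are classical, and our contribution is to observe that they suffice. The normalization is the one familiar from Gauss's lemma on primitive polynomials. The passage from vanishing on a hyperplane over a finite field to a linear factor goes back at least to the work of Delsarte, Goethals and MacWilliams \cite{DGM70} on Reed--Muller codes (cf. \cite[Lemma 3.1]{Leducq12}). For hyperplanes through the origin, the resulting count appears, with the same use of unique factorization, in \cite[Lemma 2.5]{Zhang26}. A related idea for $q$-congruences, where specializations of a parameter supply coprime factors, is the creative microscoping of Guo and Zudilin \cite{GZ19}.

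Section 2 proves the fact that we need over $\F_p$, and Section 3 deduces Theorem \ref{main}. Section 4, which is not needed for the proof, shows that the condition $p\geq r$ cannot be relaxed.

\section{The finite field case}

We say that a polynomial {\it vanishes on} a set if its value at every point of that set is $0$.

\begin{lemma}\label{count}
Let $n\geq1$. A nonzero polynomial $f\in\F_p[x_1,\ldots,x_n]$ of degree $d<p$ vanishes on at most $d$ hyperplanes of $\F_p^n$.
\end{lemma}

\begin{proof}
We use induction on $n$. We claim that if $f$ vanishes on a hyperplane $\sU_\ell$, then $\ell$ divides $f$. After renumbering the variables and scaling $\ell$, we have $\ell=x_n-\lambda$, where $\lambda\in\F_p[x_1,\ldots,x_{n-1}]$ has degree at most $1$. The remainder of $f$ on division by $x_n-\lambda$ is
$$
g:=f(x_1,\ldots,x_{n-1},\lambda),
$$
which has degree at most $d$ and vanishes on $\F_p^{n-1}$. If $n=1$, this says that the constant $g$ is $0$. If $n>1$, then $g$ vanishes on the $p$ hyperplanes $x_1=c$ of $\F_p^{n-1}$, where $c\in\F_p$. Since $p>d$, the induction hypothesis forces $g$ to be the zero polynomial. This proves the claim.

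Now let $f$ vanish on distinct hyperplanes $\sU_{\ell_1},\ldots,\sU_{\ell_h}$. The polynomials $\ell_i$ are irreducible, no two are proportional, and each divides $f$. By unique factorization in $\F_p[x_1,\ldots,x_n]$, their product divides $f$. Hence $h\leq d$.
\end{proof}

\section{The $p$-adic case and the proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Put
$$
P(\bx):=\sum_{|\bk|\leq r-1}\frac{A_{\bk}}{\bk!}\,p^{|\bk|}\bx^{\bk}.
$$
Each $\bk!$ here is a unit because $r-1<p$, so $P\in\Z_p[\bx]$. By \eqref{taylor}, we have $\Psi(p\bs)\equiv P(\bs)\pmod{p^r}$ for all $\bs\in\Z_p^n$. Thus both assertions follow once we show that $p^r$ divides every coefficient of $P$.

Suppose that it does not. Then
$$
P=p^mQ,\qquad\text{where }0\leq m<r,\quad Q\in\Z_p[\bx],\quad \tau_pQ\neq0.
$$
For $\bs\in\cU_{L_i}$, the hypothesis gives $p^mQ(\bs)\equiv0\pmod{p^r}$, and therefore $Q(\bs)\equiv0\pmod p$. So the nonzero polynomial $\tau_pQ$, of degree at most $r-1<p$, vanishes on the $r$ distinct hyperplanes $\tau_p(\cU_{L_1}),\ldots,\tau_p(\cU_{L_r})$. This contradicts Lemma \ref{count}.
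\end{proof}

\section{The counterexamples for $p<r$}

Strong Taylor expansions of order $r-1$ were defined only for $p\geq r$. However, a polynomial with integer coefficients satisfies \eqref{taylor} for every $d\geq0$, with its partial derivatives at the origin as the $A_{\bk}$. For $p<r$, the local-global theorem fails even for such functions.

\begin{theorem}\label{sharp}
Let $p$ be a prime, let $r>p$, and put $n=r-p+1$. There are a polynomial $\Psi\in\Z[x_1,\ldots,x_n]$ and an admissible family of $r$ hyperplanes of $\Z_p^n$ such that \eqref{cong} holds on each of these hyperplanes, but not on all of $\Z_p^n$.
\end{theorem}

\begin{proof}
Note that $n\geq2$. Take $\Psi(\bx):=x_2\cdots x_n\prod_{a=1}^{p-1}(x_1-ap)$, so that
$$
\Psi(p\bs)=p^{r-1}s_2\cdots s_n\prod_{a=1}^{p-1}(s_1-a).
$$
The $(p-1)+(n-1)+1=r$ hyperplanes
$$
\cU_{x_1-a}\quad(1\leq a\leq p-1),\qquad \cU_{x_j}\quad(2\leq j\leq n),\qquad \cU_{x_1-x_2}
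$$
have distinct reductions modulo $p$. On those of the first two kinds, $\Psi(p\bs)=0$. On the last one,
$$
s_2\prod_{a=1}^{p-1}(s_1-a)=\prod_{a=0}^{p-1}(s_1-a)\equiv0\pmod p,
$$
so \eqref{cong} holds there too. But at $\bs=(0,1,\ldots,1)$ we have $\Psi(p\bs)=\pm p^{r-1}(p-1)!$, which is not divisible by $p^r$.
\end{proof}

\begin{Rem}
For $r=3,4,5,6$, the least prime allowed by \cite[Theorem 1.1]{PTW} is $7,11,17,23$ respectively. Theorem \ref{main} lowers these values to $3,5,5,7$, and by Theorem \ref{sharp} they cannot be lowered further. In an application at a small prime, the existence of the strong Taylor expansion must still be checked.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{DGM70} P. Delsarte, J.-M. Goethals and F. J. MacWilliams, {\it On generalized Reed--Muller codes and their relatives}, Information and Control {\bf 16} (1970), 403--442.

\bibitem{GZ19} V. J. W. Guo and W. Zudilin, {\it A $q$-microscope for supercongruences}, Adv. Math. {\bf 346} (2019), 329--358.

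\bibitem{Leducq12} E. Leducq, {\it Second weight codewords of generalized Reed--Muller codes}, arXiv:1203.5244.

\bibitem{LoRa16} L. Long and R. Ramakrishna, {\it Some supercongruences occurring in truncated hypergeometric series}, Adv. Math. {\bf 290} (2016), 773--808.

\bibitem{MP17} G.-S. Mao and H. Pan, {\it $p$-adic analogues of hypergeometric identities}, arXiv:1703.01215.

\bibitem{PTW} H. Pan, R. Tauraso and C. Wang, {\it A local-global theorem for $p$-adic supercongruences}, J. Reine Angew. Math. {\bf 790} (2022), 53--83. All our references are to the version arXiv:1909.08183.

\bibitem{RV03} F. Rodriguez-Villegas, {\it Hypergeometric families of Calabi--Yau manifolds}, in: Calabi--Yau Varieties and Mirror Symmetry (Toronto, 2001), Fields Inst. Commun. {\bf 38}, Amer. Math. Soc., 2003, 223--231.

\bibitem{vanHamme97} L. van Hamme, {\it Some conjectures concerning partial sums of generalized hypergeometric series}, in: $p$-adic Functional Analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. {\bf 192}, Dekker, 1997, 223--236.

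\bibitem{WS19} C. Wang and Z.-W. Sun, {\it $p$-adic analogues of hypergeometric identities and their applications}, arXiv:1910.06856.

\bibitem{Zhang26} G. Zhang, {\it A hyperplane bound and Ward's divisibility conjecture}, arXiv:2610.26200.

\end{thebibliography}

\end{document}
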